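\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\newcommand{\Prob}{\mathrm P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Prim}{\mathcal P}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\XX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The limit shape of integral zonotopes]{A short proof of the limit shape theorem for integral zonotopes}
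\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Bureaux and Lund proved that almost all integral zonotopes in a convex cone with a given distant endpoint are, after scaling, close to one zonoid. We give a short, self-contained proof. It rests on the leading term of a single partition function, from which the theorem follows by Markov's inequality and the pigeonhole principle. It uses no central or local limit theorem, no moment computation and no error term for lattice sums. The logarithmic asymptotics of the number of zonotopes are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $d\ge2$ and $C\subset\RR^d$ is a closed convex cone that has interior points and contains no line. An \emph{integral zonotope} in $C$ is a Minkowski sum
\[
T=[0,\vv_1]+\dots+[0,\vv_m],\qquad m\ge0,\quad \vv_1,\dots,\vv_m\in C\cap\ZZ^d,
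\]
and its \emph{endpoint} is $\XX(T)=\vv_1+\dots+\vv_m$. Let $\T(C)$ be the set of all these zonotopes. Those with endpoint $\mm$ form a finite set $\T(C,\mm)$, whose size is denoted by $p(C,\mm)$. The Hausdorff distance is denoted by $\dist$.

Our purpose is to give a simple proof of the limit shape theorem of B\'ar\'any, Bureaux and Lund \cite{BBL}, in the following form.

\begin{theorem}\label{th:shape}
For every $\kk\in\Int C$ there is a compact convex set $T_0=T_0(C,\kk)$ with the following property. Let $\kk_n\in\ZZ^d$ satisfy $\kk_n/n\to\kk$, and let $\eps>0$. Then there is $c>0$ such that, for all large $n$,
\[
\frac{\card\{T\in\T(C,\kk_n)\mid \dist(\frac1nT,T_0)>\eps\}}{p(C,\kk_n)}
\le\exp\bigl(-c\,n^{d/(d+1)}\bigr).
\]
\end{theorem}

Theorem 1.1 of \cite{BBL} says that this ratio tends to $0$ when $\kk_n=n\kk$. The exponential rate is implicit in that paper, and $T_0$ is the zonoid found there.

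The planar case goes back to the work of B\'ar\'any \cite{Barany}, Sinai \cite{Sinai} and Vershik \cite{Vershik} on convex lattice polygons, for which Vershik and Zeitouni \cite{VZ} later proved a large deviation principle. Finer results in higher dimension have been obtained since \cite{BBL}, with heavier tools. Buffi\`ere and Marchal \cite{BM} study the fluctuations by means of local limit theorems, and Bodini and Buffi\`ere \cite{BB} count the zonotopes inscribed in a cube by the saddle-point method.

The argument also yields the second main theorem of \cite{BBL}.

\begin{theorem}\label{th:count}
With $\kk$ and $\kk_n$ as above,
\[
n^{-\frac d{d+1}}\log p(C,\kk_n)\longrightarrow c_d\Vol Q,
\qquad c_d=\Bigl(\frac{\zeta(d+1)}{\zeta(d)}\,(d+1)!\Bigr)^{\frac1{d+1}},
\]
where $Q$ is the unique cap of $C$ such that $\int_Q\xx\,d\xx=\kk$.
\end{theorem}

We keep three ideas from \cite{BBL}: Sinai's Boltzmann model, Chernoff's method, and the monotonicity of $p(C,\cdot)$. The main work in \cite{BBL} is to show that the Boltzmann model hits the prescribed endpoint often enough. This is done by estimating lattice sums with error terms, then the mean, the covariance and the third moments, and applying Lyapunov's central limit theorem. The shape is treated separately, by a second order expansion on subcones, and the parameter of the model comes from a theorem of Gigena \cite{Gigena}.

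Two observations make all of this unnecessary. First, the leading term of the partition function can be computed in a few lines for \emph{any} positive homogeneous energy, linear or not. One use of Markov's inequality then controls the endpoint and the support function together. Second, the prescribed endpoint need not be examined directly. The \emph{most likely} endpoint has at least polynomially small probability by the pigeonhole principle, and monotonicity carries the resulting count over to $\kk_n$.

Both observations have classical relatives. Deducing exponential concentration from the differentiability of a limiting free energy is standard in large deviation theory \cite{Ellis}. Recovering the logarithmic growth of coefficients from that of a generating function is the theme of the Tauberian theorem of Hardy and Ramanujan \cite{HR}. Exponential estimates alone are known to give limit shapes of Young diagrams \cite{Petrov}, and concentration of a Boltzmann model at a slightly smaller size is used in \cite{GVZZ} to bound another partition function from below. None of these results is used here.

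Section~\ref{sec:partitions} encodes zonotopes as partitions, and Section~\ref{sec:zonoid} constructs $T_0$. Both theorems are proved in Section~\ref{sec:prob}. The appendix contains the one fact about Riemann sums that we need.

\section{Strict integer partitions and weights}\label{sec:partitions}

Let $\Prim$ be the set of primitive vectors in $C$, that is, of lattice points of $C$ whose coordinates have greatest common divisor $1$. Every non-zero $\vv\in C\cap\ZZ^d$ is a positive integer multiple of an element of $\Prim$. Hence every $T\in\T(C)$ can be written as
\[
T=\sum_{\xx\in\Prim}[0,\omega(\xx)\xx],\qquad\text{with}\qquad \XX(T)=\sum_{\xx\in\Prim}\omega(\xx)\xx,
\]
where $\omega\colon\Prim\to\{0,1,2,\dots\}$ has finite support. In \cite{BBL}, $\omega$ is called a \emph{strict integer partition} of $\XX(T)$.

The function $\omega$ is determined by $T$. Indeed, suppose that $\omega'$ gives the same zonotope, and fix $\xx\in\Prim$. No other element of $\Prim$ is parallel to $\xx$, since $C$ contains no line. So some $\vv\ne0$ is orthogonal to $\xx$ and to no other vector in the supports of $\omega$ and $\omega'$. The face of $T$ with outer normal $\vv$ is a translate both of $[0,\omega(\xx)\xx]$ and of $[0,\omega'(\xx)\xx]$, whence $\omega(\xx)=\omega'(\xx)$.

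Adding a fixed lattice segment adds a fixed function to $\omega$, so it is an injective operation. Therefore, for $\mm,\mm'\in C\cap\ZZ^d$,
\begin{equation}\label{eq:mono}
p(C,\mm)\le p(C,\mm')\qquad\text{whenever }\mm'-\mm\in C.
\end{equation}

A \emph{weight} is a continuous function $f\colon C\to\RR$ such that $f(t\xx)=tf(\xx)$ for all $t\ge0$. It is \emph{positive} if $f>0$ on $C\setminus\{0\}$. By compactness, every weight is $O(|\xx|)$, and every positive weight is at least a positive multiple of $|\xx|$. We put
\[
f[T]=\sum_{\xx\in\Prim}\omega(\xx)f(\xx).
\]
There are two examples to keep in mind. A vector $\vv$, which we identify with the weight $\xx\mapsto\vv\cdot\xx$, gives $\vv[T]=\vv\cdot\XX(T)$. The weight $f_\vv(\xx)=\max(\vv\cdot\xx,0)$ gives the support function:
\begin{equation}\label{eq:support}
f_\vv[T]=\max_{\yy\in T}\vv\cdot\yy=h_T(\vv).
\end{equation}

\section{The limiting zonoid}\label{sec:zonoid}

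Set $\kappa=\zeta(d+1)/\zeta(d)$, and for a positive weight $\varphi$ define
\[
\Lambda(\varphi)=\kappa\int_Ce^{-\varphi(\xx)}\,d\xx.
\]
The vectors that are positive weights form the dual cone $C^\circ$, which is open, convex and non-empty. A \emph{cap} of $C$ is a set $C(\ww\le t)=\{\xx\in C\mid\ww\cdot\xx\le t\}$ with $\ww\in C^\circ$ and $t>0$. Caps are compact.

The next lemma is classical, see \cite{Gigena}. We prove it by the minimization mentioned in a remark in \cite[Section 4]{BBL}.

\begin{lemma}\label{l:u}
For every $\kk\in\Int C$ there is a unique $\uu\in C^\circ$ such that
\begin{equation}\label{eq:u}
\kappa\int_C\xx\,e^{-\uu\cdot\xx}\,d\xx=\kk.
\end{equation}
\end{lemma}

\begin{proof}
The function $F(\ww)=\Lambda(\ww)+\ww\cdot\kk$ is smooth and strictly convex on $C^\circ$, and \eqref{eq:u} reads $\nabla F(\uu)=0$. So it suffices to show that $F$ attains its infimum. Take a closed ball $B\subset C$ with centre $\kk$ and radius $r>0$. On $C^\circ$ we have $F(\ww)\ge\ww\cdot\kk\ge r|\ww|$, so some minimizing sequence converges to a point $\uu\in\RR^d$. By Fatou's lemma, $\int_Ce^{-\uu\cdot\xx}\,d\xx<\infty$. If $\uu\cdot\yy\le0$ for some $\yy\in C\setminus\{0\}$, the integrand would be bounded away from $0$ on $B+\RR_+\yy\subset C$, a set of infinite volume. Hence $\uu\in C^\circ$, and $\uu$ minimizes $F$.
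\end{proof}

From now on $\kk$ and $\uu$ are fixed. For a weight $f$, let
\[
\mean f=\kappa\int_Cf(\xx)\,e^{-\uu\cdot\xx}\,d\xx.
\]
When $|t|$ is small, $\uu-tf$ is a positive weight, and differentiating under the integral sign gives
\begin{equation}\label{eq:deriv}
\Lambda(\uu-tf)=\Lambda(\uu)+t\mean f+o(t)\qquad(t\to0).
\end{equation}
The function $\vv\mapsto\mean{f_\vv}$ is finite and sublinear, so it is the support function of a compact convex set. This set is our $T_0$:
\begin{equation}\label{eq:T0}
h_{T_0}(\vv)=\mean{f_\vv}.
\end{equation}

The rest of this section identifies $T_0$ with the zonoid of \cite{BBL}. It is not needed for Theorem~\ref{th:shape}. Let $Q=C(\uu\le c_d)$. By Fubini's theorem and homogeneity, every weight $f$ satisfies
\[
\mean f=\kappa\int_0^\infty e^{-t}\int_{C(\uu\le t)}f\,d\xx\,dt
=\kappa\,(d+1)!\int_{C(\uu\le1)}f\,d\xx=\int_Qf\,d\xx.
\]
In particular,
\[
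\int_Q\xx\,d\xx=\kk\qquad\text{and}\qquad h_{T_0}(\vv)=\int_Q\max(\vv\cdot\xx,0)\,d\xx.
\]
Any cap can be written as $C(\ww\le c_d)$. If the integral of $\xx$ over it is $\kk$, the same computation shows that $\ww$ solves \eqref{eq:u}, so $\ww=\uu$. Thus $Q$ is the only cap with this property, and we have recovered the description of $T_0$ in \cite[Section 3]{BBL}.

\medskip
\noindent\textbf{Example.} For $C=\RR^d_+$ and $\kk=(1,\dots,1)$, equation \eqref{eq:u} gives $\uu=\kappa^{1/(d+1)}\kk$. Hence $Q$ is the simplex cut off by $x_1+\dots+x_d\le((d+1)!)^{1/(d+1)}$. When $d=2$, the boundary of $T_0$ consists of the parabolic arc $(2t-t^2,t^2)$, $0\le t\le1$, and its mirror image in the diagonal.

\section{The probabilistic argument}\label{sec:prob}

We use the abbreviations
\[
\beta=n^{-1/(d+1)},\qquad N=n^{d/(d+1)},\qquad\text{so that}\qquad N=\beta n=\beta^{-d}.
\]
All $o(1)$ terms refer to $n\to\infty$.

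\subsection{The model and its partition function}

For a positive weight $\varphi$, let
\[
Z_n(\varphi)=\sum_{T\in\T(C)}e^{-\beta\varphi[T]}.
\]
The following is the only asymptotic formula that we need.

\begin{proposition}\label{p:Z}
For every positive weight $\varphi$, the sum $Z_n(\varphi)$ is finite and
\[
\log Z_n(\varphi)=(\Lambda(\varphi)+o(1))N.
\]
\end{proposition}

\begin{proof}
Summing over each multiplicity $\omega(\xx)$ separately gives $Z_n(\varphi)=\prod_{\xx\in\Prim}(1-e^{-\beta\varphi(\xx)})^{-1}$, so that
\[
\log Z_n(\varphi)=\sum_{r\ge1}\frac1r\sum_{\xx\in\Prim}e^{-r\beta\varphi(\xx)}.
\]
Consider the Riemann sums
\begin{equation}\label{eq:R}
R(s)=s^d\sum_{\yy\in C\cap\ZZ^d\setminus\{0\}}e^{-\varphi(s\yy)},\qquad s>0.
\end{equation}
They are bounded, and tend to $\int_Ce^{-\varphi}$ as $s\to0$ (Lemma~\ref{l:riemann}). With $\mu$ the M\"obius function, $\sum_{j\mid\gcd(\yy)}\mu(j)$ is $1$ if $\yy$ is primitive and $0$ otherwise. Hence $\sum_{\xx\in\Prim}e^{-s\varphi(\xx)}=\sum_{j\ge1}\mu(j)(js)^{-d}R(js)$, and
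\[
\beta^d\log Z_n(\varphi)=\sum_{r,j\ge1}\frac{\mu(j)}{r^{d+1}j^d}\,R(rj\beta).
\]
These series converge absolutely because $d\ge2$. By dominated convergence, the right-hand side tends to $\frac{\zeta(d+1)}{\zeta(d)}\int_Ce^{-\varphi}=\Lambda(\varphi)$.
\end{proof}

The \emph{Boltzmann distribution} on $\T(C)$ is
\[
\Prob_n(T)=\frac{e^{-\beta\,\uu\cdot\XX(T)}}{Z_n(\uu)}.
\]
It is constant on each set $\T(C,\mm)$, so conditioning on $\XX=\mm$ gives the uniform distribution on that set. Put $S=\Lambda(\uu)+\uu\cdot\kk$. For every lattice sequence $\mm_n$ with $\mm_n/n\to\kk$, Proposition~\ref{p:Z} gives
\begin{equation}\label{eq:link}
p(C,\mm_n)=\Prob_n[\XX=\mm_n]\,Z_n(\uu)\,e^{\beta\,\uu\cdot\mm_n}
=\Prob_n[\XX=\mm_n]\,e^{(S+o(1))N}.
\end{equation}

\subsection{Concentration and the most likely endpoint}

\begin{proposition}\label{p:conc}
For every weight $f$ and every $\eps>0$ there is $c>0$ such that, for all large $n$,
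\[
\Prob_n\bigl[\,|\tfrac1nf[T]-\mean f|\ge\eps\,\bigr]\le e^{-cN}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:deriv} we can fix $t>0$ such that $\uu-tf$ is a positive weight and $\Lambda(\uu-tf)-\Lambda(\uu)\le t(\mean f+\eps/2)$. The expectation of $e^{t\beta f[T]}$ under $\Prob_n$ is $Z_n(\uu-tf)/Z_n(\uu)$. By Markov's inequality and Proposition~\ref{p:Z},
\[
\Prob_n\bigl[f[T]\ge n(\mean f+\eps)\bigr]
\le e^{-t(\mean f+\eps)N}\,\frac{Z_n(\uu-tf)}{Z_n(\uu)}
\le e^{-(t\eps/2+o(1))N}.
\]
The same argument applied to $-f$ bounds the other tail.
\end{proof}

\begin{proposition}\label{p:local}
If $\kk_n\in\ZZ^d$ and $\kk_n/n\to\kk$, then $\Prob_n[\XX=\kk_n]=e^{-o(N)}$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:conc} to the $d$ coordinate functions. In view of \eqref{eq:u}, for every $\eps>0$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:endpoint}
\Prob_n\bigl[\,\|\XX-n\kk\|_\infty\ge\eps n\,\bigr]\le d\,e^{-cN}.
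\end{equation}
Let $\mm_n$ be a most likely value of $\XX$ under $\Prob_n$. By \eqref{eq:endpoint} with $\eps=1$, for large $n$ half of the probability is carried by at most $(2n+1)^d$ values of $\XX$. Hence
\[
\Prob_n[\XX=\mm_n]\ge\tfrac12(2n+1)^{-d}.
\]
For each fixed $\eps$ this eventually exceeds the bound in \eqref{eq:endpoint}, which forces $\mm_n/n\to\kk$. So \eqref{eq:link} applies, and
\[
\log p(C,\mm_n)=(S+o(1))N.
\]

Now fix $\theta\in(0,1)$. The vector $(\kk_n-\mm_{\lfloor\theta n\rfloor})/n$ tends to $(1-\theta)\kk\in\Int C$, so it lies in $C$ for large $n$. By \eqref{eq:mono},
\[
\log p(C,\kk_n)\ge\log p(C,\mm_{\lfloor\theta n\rfloor})=\bigl(\theta^{d/(d+1)}S+o(1)\bigr)N.
\]
Since $\theta$ is arbitrary, $\liminf N^{-1}\log p(C,\kk_n)\ge S$. By \eqref{eq:link} for the sequence $\kk_n$, this means that $\liminf N^{-1}\log\Prob_n[\XX=\kk_n]\ge0$, as required.
\end{proof}

\subsection{The limit shape}

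\begin{proof}[Proof of Theorem~\ref{th:shape}]
Choose $\rho>0$ such that the ball of radius $\rho$ about the origin contains $T_0$ and the cap $C(\uu\le\uu\cdot\kk+1)$. For large $n$, this cap contains $\frac1nT$ for every $T\in\T(C,\kk_n)$. The function $\frac1nh_T-h_{T_0}$ is then $2\rho$-Lipschitz, and the maximum of its absolute value on the unit sphere is $\dist(\frac1nT,T_0)$.

Let $V$ be a finite $\eps/(4\rho)$-net of the unit sphere. If $T\in\T(C,\kk_n)$ and $\dist(\frac1nT,T_0)>\eps$, then by \eqref{eq:support} and \eqref{eq:T0} some $\vv\in V$ satisfies $|\frac1nf_\vv[T]-\mean{f_\vv}|\ge\eps/2$. The proportion of such $T$ in $\T(C,\kk_n)$ is therefore at most
\[
\sum_{\vv\in V}\frac{\Prob_n\bigl[\,|\frac1nf_\vv[T]-\mean{f_\vv}|\ge\eps/2\,\bigr]}{\Prob_n[\XX=\kk_n]}
\le|V|\,e^{-c'N+o(N)}
\]
for some $c'>0$, by Propositions~\ref{p:conc} and~\ref{p:local}. The theorem follows with $c=c'/2$.
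\end{proof}

\subsection{The number of zonotopes}

\begin{proof}[Proof of Theorem~\ref{th:count}]
By \eqref{eq:link} and Proposition~\ref{p:local}, $N^{-1}\log p(C,\kk_n)\to S$. To evaluate $S$, use \eqref{eq:u} and the identity $(1+a)e^{-a}=\int_a^\infty te^{-t}\,dt$:
\begin{align*}
S&=\kappa\int_C(1+\uu\cdot\xx)\,e^{-\uu\cdot\xx}\,d\xx
=\kappa\int_0^\infty te^{-t}\Vol C(\uu\le t)\,dt\\
&=c_d^{\,d+1}\Vol C(\uu\le1)=c_d\Vol Q.\qedhere
\end{align*}
\end{proof}

\appendix
\section{Riemann sums on a cone}

\begin{lemma}\label{l:riemann}
Let $\varphi$ be a positive weight. The function $R$ defined in \eqref{eq:R} is bounded on $(0,\infty)$, and $R(s)\to\int_Ce^{-\varphi(\xx)}\,d\xx$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $g_s$ be the function equal to $e^{-\varphi(s\yy)}$ on the cube $s\yy+[0,s)^d$, for each $\yy\in C\cap\ZZ^d\setminus\{0\}$, and to $0$ elsewhere. Then $R(s)=\int_{\RR^d}g_s$. Choose $a>0$ such that $\varphi(\xx)\ge2a\|\xx\|_\infty$ on $C$. As $\|\yy\|_\infty\ge1$, every point $\xx$ of the cube at $s\yy$ satisfies $\|\xx\|_\infty\le2\|s\yy\|_\infty$. Hence
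\[
0\le g_s(\xx)\le e^{-a\|\xx\|_\infty}\qquad\text{for all }s>0\text{ and }\xx\in\RR^d,
\]
and $R$ is bounded. As $s\to0$, the value $g_s(\xx)$ tends to $e^{-\varphi(\xx)}$ if $\xx\in\Int C$, and to $0$ if $\xx\notin C$. The boundary of the convex set $C$ has measure zero, so dominated convergence gives the limit.
\end{proof}

\end{document}
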